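\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Monotone Flow of the Thomas-Fermi Index of the 1D Bose Gas:\\
The Full Crossover to the Tonks-Girardeau Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the $q$-index description of the 1D Bose gas from its two limiting
regimes to every repulsive coupling $\gamma$. The index is defined by the exact
sound velocity, $d\ln c/d\ln\rho=(1-q)/4$. We prove that it decreases strictly
from $q=-1$ (Gross-Pitaevskii) to $q=-3$ (Tonks-Girardeau). The proof expresses
$dq/d\ln\gamma$ as an integral whose sign is fixed by the maximum principle for
a circular capacitor. It follows that the Thomas-Fermi profile is never a
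$q$-Gaussian at finite coupling, lies between two optimal $q$-Gaussians, and
deforms monotonically from the parabola to the semicircle. In a harmonic trap,
every compressional frequency of superfluid hydrodynamics increases strictly
with the coupling.
\end{abstract}

\maketitle

\section{Introduction}

The ground state of a 1D Bose gas with contact repulsion $g$ is controlled by
$\gamma=m_0g/\hbar^2\rho$, where $m_0$ is the mass and $\rho$ the
density~\cite{LL}. A large harmonically trapped cloud has a parabolic profile in
the Gross-Pitaevskii (GP) regime $\gamma\to0$. It has a semicircular profile in
the Tonks-Girardeau (TG) regime $\gamma\to\infty$~\cite{Girardeau,Dunjko}.
Suyari~\cite{Suyari} recently organized these limits by one index $q$. The
density is a $q$-Gaussian, $n\propto[1-bV]_+^{2/(1-q)}$, and the sound velocity
scales as $c\propto\rho^{(1-q)/4}$, with $q=-1$ for GP and $q=-3$ for TG. That
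work regards the two values as fixed points bracketing the crossover, but
assigns no index to finite $\gamma$.

The crossover itself is governed by the Lieb-Liniger equation. Its solution has
been used to compute profiles~\cite{Dunjko} and mode
frequencies~\cite{MS,Fuchs} numerically, and the computed breathing frequency
rises steadily from one limit to the other. The equation of state is known
through expansions at both ends~\cite{Review,Bajnok} and through very accurate
interpolations~\cite{Faccioli}. General inequalities constrain the first
derivatives of the energy~\cite{Ilin}. Whether the effective exponent is
monotone, however, is a question about the \emph{fourth} derivative of the
energy at all couplings. We know of no earlier proof that it is.

Here we give one. The local index $q(\gamma)$ decreases strictly from $-1$ to
$-3$ (Theorem~\ref{thm:flow}). This orders the density profiles
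(Theorem~\ref{thm:profile}) and all compressional frequencies
(Theorem~\ref{thm:modes}) throughout the crossover. We use the equivalence,
noted by Gaudin~\cite{Gaudin}, between the Lieb-Liniger equation and Love's
equation for a circular capacitor~\cite{Love}. The new step is to apply the
maximum principle to capacitor fields \emph{without} axial symmetry. These
fields are singular on the rim of the plate. They are electrostatic analogues of
the weight functions of fracture mechanics~\cite{Rice}, which Gao and Rice used
to study perturbed circular cracks~\cite{GaoRice}.

\section{Theory}

\subsection{The Lieb-Liniger Equation and the Thomas-Fermi Limit}

We use units with $\hbar=2m_0=1$ and $m_0g/\hbar^2=1$, so that $\gamma=1/\rho$.
Let
\begin{equation}
 \cK_\kappa(k)=\frac{\kappa}{\pi(\kappa^2+k^2)},\qquad
 (Ty)(k)=y(k)-\int_{-Q}^{Q}\cK_1(k-k')\,y(k')\,dk' .
\end{equation}
The density and the energy density of the homogeneous ground state
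are~\cite{LL}
\begin{equation}
 \rho=\frac1{2\pi}\int_{-Q}^Q f\,dk,\qquad
 E=\frac1{2\pi}\int_{-Q}^Q k^2f\,dk,\qquad Tf=1 \text{ on }[-Q,Q],
 \label{eq:LL}
\end{equation}
where $Q$ is the Fermi rapidity. The chemical potential is $\mu=dE/d\rho$, and
$m_0c^2=\rho\,d\mu/d\rho$. In a continuous trap $V\ge V(0)=0$, the Thomas-Fermi
profile is given by
\begin{equation}
 \mu(n(x))=[\mu_0-V(x)]_+ .
 \label{eq:TF}
\end{equation}
The validity of this limit for large clouds is established in Ref.~\cite{LSY}.
Equations~\eqref{eq:LL} and \eqref{eq:TF}, and the hydrodynamic equation of
Sec.~\ref{sec:modes}, are our starting point. We make no further approximation.

\subsection{The Running Index}

We promote the scaling law of Ref.~\cite{Suyari} to a definition:
\begin{equation}
 q(\gamma):=1-4\,\frac{d\ln c}{d\ln\rho}\qquad(g\text{ fixed}).
 \label{eq:q}
\end{equation}

\begin{theorem}\label{thm:flow}
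For every $0<\gamma<\infty$ one has $dq/d\gamma<0$. Moreover, $q\to-1$ as
$\gamma\to0$ and $q\to-3$ as $\gamma\to\infty$.
\end{theorem}

We first express $q$ through the resolvent of $T$. The identities in this
subsection are standard~\cite{KBI,Review}, and we recall their derivation.

The integral operator $1-T$ has norm $(2/\pi)\arctan Q<1$ on $C[-Q,Q]$. Hence
$T^{-1}=1+\cR$, where the kernel $\cR(k,k')$ is positive, symmetric, invariant
under $(k,k')\to(-k,-k')$, and smooth in $k,k',Q$. Put
\begin{equation}
 \chi_\pm=\cR(\cdot,\pm Q),\quad
 G_\pm=\delta_{\pm Q}+\chi_\pm\,dk,\quad
 \varphi=f(Q)\ge1,\quad a=2\cR(Q,-Q)>0 .
\end{equation}
Then $T\chi_\pm=\cK_1(\cdot\mp Q)$. The dressed function $y^\dr=T^{-1}y$
satisfies $y^\dr(\pm Q)=\int y\,dG_\pm$. If $y$ is smooth with parity
$\epsilon=\pm1$, differentiation of $Ty^\dr=y$ gives
\begin{equation}
 \partial_Qy^\dr=y^\dr(Q)(\chi_++\epsilon\chi_-),\qquad
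 \partial_ky^\dr=(\partial_ky)^\dr-y^\dr(Q)(\chi_+-\epsilon\chi_-).
 \label{eq:rules}
\end{equation}
From now on a prime on a function of $Q$ denotes $d/dQ$.
Equation~\eqref{eq:rules} implies
\begin{equation}
 [y^\dr(Q)]'=(\partial_ky)^\dr(Q)+\epsilon a\,y^\dr(Q),\qquad
 \Big[\int yf\,dk\Big]'=2\varphi\,y^\dr(Q)\quad(y\text{ even}).
\end{equation}
Taking $y=1$ gives $\varphi'=a\varphi$ and $\rho'=\varphi^2/\pi$. Thus $\rho$
increases from $0$ to $\infty$ with $Q$. Taking $y=k$ gives
$[\varphi\,k^\dr(Q)]'=\varphi^2$, so $\varphi\,k^\dr(Q)=\pi\rho$. Taking $y=k^2$
gives $\mu=(k^2)^\dr(Q)/\varphi$ and $\mu'=2k^\dr(Q)/\varphi$. Therefore
\begin{equation}
 u:=\frac{\rho}{\rho'}=\frac{\pi\rho}{\varphi^2},\qquad
 \mu'=c=2u,\qquad \frac{d\ln c}{d\ln\rho}=u'=1-2au .
 \label{eq:u}
\end{equation}
As $Q\to0$ we have $u\sim\pi\rho\sim Q$, $\mu\sim Q^2$ and $a\to2/\pi$.

The proof rests on the two quantities
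\begin{equation}
 \alpha:=2Qa=\frac{d\ln\rho'}{d\ln Q},\qquad \beta:=\frac Qu-2\alpha .
\end{equation}
By Eqs.~\eqref{eq:q} and \eqref{eq:u},
\begin{equation}
 q=-3+8au=-3+\frac{4\alpha}{2\alpha+\beta}.
 \label{eq:qab}
\end{equation}
We will show that $\alpha$ increases and $\beta$ decreases with $Q$.

\subsection{Derivation of the Flow Equations}

Define three signed measures on $[-Q,Q]$,
\begin{equation}
 \nu_0=\tfrac12(G_++G_-),\qquad \nu_1=\tfrac12(G_+-G_-),\qquad
 \nu_2=\nu_0-\frac{f\,dk}{2\varphi u}.
\end{equation}
The measure $\nu_m$ has parity $(-1)^m$. It consists of an atom $1/2$ at $Q$, an
atom $(-1)^m/2$ at $-Q$, and a smooth density. The total mass of $\nu_2$ is
$\varphi-\pi\rho/(\varphi u)=0$. With $J_m$ the Bessel functions, set
\begin{equation}
 A_m(\omega)=\int\cos\!\Big(\omega k-\frac{m\pi}2\Big)\,\nu_m(dk),\qquad
 B_m(r)=\int_0^\infty A_m(\omega)\,e^{-\omega/2}J_m(\omega r)\,\omega\,d\omega .
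\end{equation}
The $A_m$ are bounded, so the $B_m$ are continuous.

\begin{lemma}\label{lem:flow}
For every $Q>0$,
\begin{equation}
 \alpha'=\frac4\pi\int_0^\infty(B_0^2-B_1^2)\,r\,dr,\qquad
 \beta'=-\frac2\pi\int_0^\infty(3B_0^2-4B_1^2+B_2^2)\,r\,dr .
 \label{eq:flow}
\end{equation}
\end{lemma}

\begin{proof}
Note that $\int e^{i\omega k}dG_\pm=A_0\pm iA_1$. By Eq.~\eqref{eq:rules},
$\partial_kf=-\varphi(\chi_+-\chi_-)$. An integration by parts then gives
\begin{equation}
 \int_{-Q}^Q f\cos\omega k\,dk=\frac{2\varphi A_1}{\omega},\qquad
 A_2=\frac{A_1}{\omega u}-A_0 .
 \label{eq:A2}
\end{equation}

Now replace $\cK_1$ by $\cK_\kappa$ in $T$, keeping $Q$ fixed. By scaling, the
quantities $\cR(Q,-Q)$, $f(Q)$ and $\int f$ become $a(Q/\kappa)/2\kappa$,
$\varphi(Q/\kappa)$ and $2\pi\kappa\,\rho(Q/\kappa)$. On the other hand,
$-\partial_\kappa T^{-1}=T^{-1}YT^{-1}$ at $\kappa=1$, where $Y$ has kernel
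\begin{equation}
 -\partial_\kappa\cK_\kappa(k-k')\big|_{\kappa=1}
 =\langle\cos\omega(k-k')\rangle,\qquad
 \langle F\rangle:=\frac1\pi\int_0^\infty F(\omega)\,\omega e^{-\omega}d\omega .
\end{equation}
So $-\partial_\kappa$ of the three quantities equals the matrix element of $Y$
between $(G_+,G_-)$, $(G_+,f)$ and $(f,f)$, respectively. Comparing the two
expressions gives
\begin{equation}
 \frac{\alpha'}4=\langle A_0^2-A_1^2\rangle,\qquad
 \frac{\alpha\varphi}2=2\varphi\Big\langle\frac{A_0A_1}{\omega}\Big\rangle,\qquad
 2\varphi^2(Q-u)=4\varphi^2\Big\langle\frac{A_1^2}{\omega^2}\Big\rangle .
\end{equation}
The last two identities, with Eqs.~\eqref{eq:A2} and \eqref{eq:u}, yield
\begin{equation}
 \langle A_2^2-A_0^2\rangle=\frac{Q-u}{2u^2}-\frac{\alpha}{2u}
 =-\frac12\Big(\frac Qu\Big)' .
\end{equation}
Hence $\beta'=-2\langle3A_0^2-4A_1^2+A_2^2\rangle$. Finally, Parseval's identity
for the Hankel transform gives
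$\pi\langle A_m^2\rangle=\int_0^\infty B_m^2\,r\,dr$.
\end{proof}

\subsection{Positivity from the Capacitor Geometry}

The integrands in Eq.~\eqref{eq:flow} have no evident sign. They acquire one
because the $B_m$ are angular components of the flux of a positive harmonic
function.

\begin{lemma}\label{lem:pos}
If $h(\theta)=h_0+h_1\cos\theta+h_2\cos2\theta\ge0$ for all $\theta$, then
$h_0B_0(r)+h_1B_1(r)+h_2B_2(r)\ge0$ for all $r\ge0$. Also $B_0(0)>0$.
\end{lemma}

\begin{proof}
Use cylindrical coordinates $(r,\theta,z)$. Let $\mathcal D$ be the half-space
$z>0$ with the disc $\{z=\frac12,\ r\le Q\}$ removed. For $\zeta\ne0$ and
$z\ne\frac12$, define
\begin{equation}
 \Phi_m(r,\zeta)=\int_0^\infty A_m(\omega)J_m(\omega r)e^{-\omega|\zeta|}d\omega,
 \qquad
 U=\sum_{m=0}^2h_m\cos m\theta\,
 \big[\Phi_m(r,z-\tfrac12)-\Phi_m(r,z+\tfrac12)\big].
\end{equation}
The function $U$ is harmonic for $z>-\frac12$, $z\ne\frac12$. On the plane $z=0$,
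\begin{equation}
 U=0,\qquad \partial_zU=2\sum_m h_mB_m(r)\cos m\theta .
 \label{eq:flux}
\end{equation}
We show that $U\ge0$ in $\mathcal D$, in five steps.

\emph{(i) $U$ vanishes on the open disc.} Insert
$J_m(x)=\frac1\pi\int_0^\pi\cos(x\cos\vartheta-\frac{m\pi}2)\cos m\vartheta\,d\vartheta$
and use the parity of $\nu_m$. This gives
\begin{equation}
 \Phi_m(r,\zeta)=\int_0^\pi(\cK_{|\zeta|}*\nu_m)(r\cos\vartheta)\,
 \cos m\vartheta\,d\vartheta .
 \label{eq:plane}
\end{equation}
As $\zeta\to0$, the Poisson integral $\cK_{|\zeta|}*\nu_m$ converges to the
density of $\nu_m$, locally uniformly in $(-Q,Q)$. On that interval,
$\nu_m-\cK_1*\nu_m$ is zero for $m=0,1$, because
$T\chi_\pm=\cK_1(\cdot\mp Q)$. For $m=2$ it is the constant $-1/(2\varphi u)$,
whose integral against $\cos2\vartheta$ vanishes. Thus $U\to0$ at every point of
the open disc, from either side.

\emph{(ii) $U$ vanishes at infinity.} The Laplace transform of $J_m$ gives a
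second representation, of the type used by Love for $m=0$:
\begin{equation}
 \Phi_m=i^{-m}\int F_m\,\nu_m(dk),\qquad
 F_m=\frac{(S-w)^m}{r^mS},\qquad w=|\zeta|-ik,\qquad S=\sqrt{r^2+w^2},
 \label{eq:complex}
\end{equation}
with $\operatorname{Re}S>0$. The numbers $S$ and $w$ lie in the same quadrant
and $(S-w)(S+w)=r^2$, so $|S-w|\le r$. Therefore
\begin{equation}
 |F_m|\le\frac1{|S|},\qquad
 |S|^4=[\zeta^2+(r-k)^2]\,[\zeta^2+(r+k)^2].
 \label{eq:S}
\end{equation}
In particular, $U\to0$ at infinity.

\emph{(iii) $U$ is harmonic across $z=\frac12$ for $r>Q$.} Explicitly,
\begin{equation}
 F_0=\frac1S,\qquad F_1=-\frac{w}{rS}+\frac1r,\qquad
 F_2=\frac{r^2+2w^2}{r^2S}-\frac{2w}{r^2}.
\end{equation}
The terms $1/r$ and $-2w/r^2$ do not contribute to Eq.~\eqref{eq:complex}, since
$\nu_1$ is odd and $\nu_2$ is even with zero mass. In the remaining terms,
replace $w$ by $\zeta-ik$. For $r>Q$ we have $\operatorname{Re}(r^2+w^2)>0$, so
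the resulting integral is real-analytic in $(r,\zeta)$ for all real $\zeta$. The
remaining terms have parity $(-1)^m$ in $w$, so the substitution $k\to-k$ shows
that the integral is even in $\zeta$. It thus equals $\Phi_m$ on both sides of
$\zeta=0$. Hence $U$ extends to a smooth harmonic function on $\mathcal D$.

\emph{(iv) $U$ is bounded below near the rim.} Let $(r,\zeta)\to(Q,0)$. By
Eq.~\eqref{eq:S}, the density of $\nu_m$ contributes to $\Phi_m$ at most a
constant times $\int_{-Q}^Q|r^2-k^2|^{-1/2}dk$, which stays bounded. The two
atoms contribute
\begin{equation}
 \operatorname{Re}\Big[\frac1{S_*}
 \Big(\frac{S_*-|\zeta|+iQ}{ir}\Big)^{m}\Big],\qquad S_*=S|_{k=Q}.
\end{equation}
Equation~\eqref{eq:S} also gives $|\zeta|+|r-Q|=O(|S_*|^2)$, so the ratio in
parentheses is $1+O(|S_*|)$. The singular part of $\Phi_m$ is therefore the same
for all three values of $m$, and
\begin{equation}
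 U=h(\theta)\operatorname{Re}\frac1{S_*}+O(1).
 \label{eq:rim}
\end{equation}
The first term is nonnegative.

\emph{(v) Minimum principle.} Let $L>0$ be the Newtonian potential of a uniform
line charge on the rim. It is harmonic in $\mathcal D$ and tends to $+\infty$ at
the rim. For $\eta>0$, the harmonic function $U+\eta L$ has a nonnegative lower
limit at every boundary point of $\mathcal D$ and at infinity. Hence it is
nonnegative. Letting $\eta\to0$ gives $U\ge0$.

Equation~\eqref{eq:flux} at $\theta=0$ now proves the first claim. For
$h\equiv1$, Eq.~\eqref{eq:rim} shows that $U\not\equiv0$. Since $\mathcal D$ is
connected, Hopf's boundary lemma at the origin gives $B_0(0)>0$.
\end{proof}

\section{Continuous Hierarchy to the Tonks-Girardeau Limit}

\subsection{Monotonicity of the Index}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Lemma~\ref{lem:pos} with $h=1\pm\cos\theta$ gives $|B_1|\le B_0$. With
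$h=(\cos\theta-y)^2$ it gives
\begin{equation}
 y^2B_0-2yB_1+\tfrac12(B_0+B_2)\ge0\qquad\text{for all real }y .
\end{equation}
The discriminant condition is $2B_1^2\le B_0(B_0+B_2)$. Consequently
\begin{equation}
 B_0^2-B_1^2\ge0,\qquad 3B_0^2-4B_1^2+B_2^2\ge(B_0-B_2)^2\ge0 .
 \label{eq:signs}
\end{equation}
Both expressions are strictly positive near $r=0$, because
$B_1(0)=B_2(0)=0<B_0(0)$. By Lemma~\ref{lem:flow}, $\alpha'>0$ and $\beta'<0$.

As $Q\to0$ we have $\alpha\to0$ and $\beta\to1$. For $Q\to\infty$ we first check
that $\rho$ is of order $Q^2$. The quadratic form of $T$ has the Fourier symbol
$W=1-e^{-|\omega|}$, which satisfies $W\le|\omega|$ and $1/W\le1+1/|\omega|$.

For a lower bound, the Cauchy-Schwarz inequality gives
$\int f\ge(\int\psi)^2/(\psi,T\psi)$ for $\psi$ supported in $[-Q,Q]$. A fixed
smooth bump, dilated by $Q$, then gives $\int f\ge C_1Q^2$ with $C_1>0$.

For an upper bound, choose $j\in C_c^\infty(\mathbb R)$ with $j=1$ on $[-1,1]$
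and $\int j=0$, and put $j_Q(k)=j(k/Q)$. Since $\int f=(j_Q,f)=(f,Tf)$, the
Cauchy-Schwarz inequality in Fourier space gives
$\int f\le\frac1{2\pi}\int|\hat j_Q|^2W^{-1}d\omega\le C_2(Q+Q^2)$.

The increasing function $\alpha=d\ln\rho'/d\ln Q$ has a limit in $(0,\infty]$.
Any limit other than $1$ would contradict these two bounds. Hence
$\alpha\to1$. L'H\^opital's rule then gives $Q/u=Q\rho'/\rho\to2$, so
$\beta\to0$. Since $\beta$ decreases strictly, it is positive for every $Q$.

Equation~\eqref{eq:qab} now gives the two limits of $q$. We differentiate it
using $2\alpha+\beta=Q/u$ and $d/d\ln\gamma=-u\,d/dQ$. The result is the exact
flow equation
\begin{equation}
 \frac{dq}{d\ln\gamma}=-\frac{8u^3}{\pi Q^2}\int_0^\infty
 \Big[2\beta\,(B_0^2-B_1^2)+\alpha\,(3B_0^2-4B_1^2+B_2^2)\Big]r\,dr .
 \label{eq:master}
\end{equation}
Its right-hand side is strictly negative by Eq.~\eqref{eq:signs}.
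\end{proof}

Thus $q=-1$ and $q=-3$ are the only fixed points of the flow, and every
intermediate value is taken at exactly one coupling. The ideal-gas value $q=1$
of Ref.~\cite{Suyari} is not reached in the Thomas-Fermi limit.

\subsection{Density Profiles at Finite Coupling}

Write $p(\rho)=(1-q)/2=d\ln c^2/d\ln\rho$. By Theorem~\ref{thm:flow}, $p$
decreases strictly from $2$ to $1$ as $\rho$ increases. For real $\tau$, define
\begin{equation}
 v_\rho(\tau)=\frac{c^2(\rho e^{-\tau})}{c^2(\rho)}
 =\exp\Big[-\int_0^\tau p(\rho e^{-\tau'})\,d\tau'\Big].
 \label{eq:v}
\end{equation}
This ratio increases strictly with $\rho$ if $\tau>0$, and decreases strictly
with $\rho$ if $\tau<0$. For $\tau>0$ it obeys
$e^{-2\tau}<v_\rho(\tau)<e^{-p(\rho)\tau}$.

The shape of the cloud is governed by the exponent
$\bar p=d\ln\mu/d\ln\rho$, which we write as $\bar p=(1-\bar q)/2$. Since
$\mu=m_0\int_0^\rho c^2\,d\ln\rho$,
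\begin{equation}
 \frac1{\bar p(\rho)}=\frac{\mu}{m_0c^2}=\int_0^\infty v_\rho(\tau)\,d\tau .
 \label{eq:pbar}
\end{equation}
Hence $-3<\bar q<q<-1$, and $\bar q$ decreases strictly with $\gamma$. By
dominated convergence, its limits are also $-1$ and $-3$.

\begin{theorem}\label{thm:profile}
Let $\gamma_0\in(0,\infty)$ be the coupling at the trap center, and put
$t=V(x)/\mu_0$.
\begin{enumerate}
\item[(a)] For $0<t<1$,
\begin{equation}
 1-t<(1-t)^{2/(1-\bar q(\gamma_0))}<\frac{n(x)}{n(0)}<(1-t)^{1/2}.
 \label{eq:sandwich}
\end{equation}
Neither of the two exponents adjacent to $n(x)/n(0)$ can be improved.
\item[(b)] At fixed $t\in(0,1)$, the ratio $n(x)/n(0)$ increases strictly with
$\gamma_0$, from $1-t$ to $(1-t)^{1/2}$.
\item[(c)] The profile is not a $q$-Gaussian in $V$, for any $q$, on any
interval inside the cloud on which $V$ is nonconstant.
\end{enumerate}
\end{theorem}

\begin{proof}
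Regard $\bar p$ as a function of $\mu$. Equation~\eqref{eq:TF} gives
\begin{equation}
 \ln\frac{n(x)}{n(0)}=-\int_0^{-\ln(1-t)}\frac{d\tau}{\bar p(\mu_0e^{-\tau})}.
\end{equation}
The integrand decreases strictly from $1/\bar p(\mu_0)<1$ to $1/2$ as $\tau$ goes
from $0$ to $\infty$. This proves Eq.~\eqref{eq:sandwich}. The limits $t\to0$
and $t\to1$ show that the exponents are optimal.

At fixed $\tau$, the integrand increases strictly with $\mu_0$, from $1/2$ to
$1$. Since $\gamma_0$ decreases with $\mu_0$, this proves (b).

If $n$ were a $q$-Gaussian on an interval, $\mu$ would be an affine function of
a power of $\rho$, or of $\ln\rho$, on a range of densities. Then $c$ would be a
pure power of $\rho$ on that range, contradicting Theorem~\ref{thm:flow}. This
proves (c).
\end{proof}

\section{Thermodynamics and Collective Dynamics}

\subsection{Equation of State and Sound Velocity}

The pressure is $P=m_0\int_0^\rho c^2\,d\rho$. Its polytropic index
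$\Gamma=d\ln P/d\ln\rho$ therefore satisfies
$1/\Gamma=\int_0^\infty e^{-\tau}v_\rho(\tau)\,d\tau$. By Eq.~\eqref{eq:v},
$\Gamma$ increases strictly with $\gamma$ from $2$ to $3$, and
\begin{equation}
 2<\frac{3-q(\gamma)}2<\Gamma(\gamma)<3 .
\end{equation}
The relation $\Gamma=(3-q)/2$ of Ref.~\cite{Suyari} thus becomes a strict
inequality at every finite coupling.

The Luttinger parameter $K=\pi\hbar\rho/m_0c$ obeys
$d\ln K/d\ln\gamma=-(q+3)/4$. Theorem~\ref{thm:flow} therefore says that $\ln K$
is a strictly convex function of $\ln\gamma$, with slope between $-1/2$ and $0$.

As a check, the known expansions~\cite{LL,Review}
$m_0c^2\simeq g\rho\,(1-\sqrt\gamma/2\pi)$ and
$m_0c\simeq\pi\hbar\rho\,(1-4/\gamma)$ correspond to
\begin{equation}
 q\simeq-1-\frac{\sqrt\gamma}{2\pi}\quad(\gamma\ll1),\qquad
 q\simeq-3+\frac{16}{\gamma}\quad(\gamma\gg1).
\end{equation}
Both decrease with $\gamma$. For $Q\to0$ we have $A_0\to1$, $A_1\to0$ and
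$u\sim Q\sim\pi/\gamma$. Equation~\eqref{eq:master} then gives
$dq/d\ln\gamma\sim-16/\gamma$, in agreement with the second expansion.

\subsection{Monotonicity of the Collective Modes}\label{sec:modes}

Let $V=m_0\omega_0^2x^2/2$, and let $N$ be the particle number. Linearized
superfluid hydrodynamics~\cite{MS} reads
$\Omega^2\delta n=-\partial_x[n\,\partial_x(c^2\delta n/n)]$. We write
$\delta n=-\partial_x(n\xi)$ and use the equilibrium condition
$c^2\partial_x\ln n=-\omega_0^2x$. The displacement $\xi$ then obeys
\begin{equation}
 -\partial_x(nc^2\partial_x\xi)=(\Omega^2-\omega_0^2)\,n\,\xi .
\end{equation}
Introduce the mass coordinate $\sigma=(2/N)\int_0^xn\,dx\in(-1,1)$. The
frequencies $\Omega_1,\Omega_2,\dots$ of the finite-energy modes are given by the
min-max principle,
\begin{equation}
 \frac{\Omega_j^2}{\omega_0^2}-1=\min_{\dim\mathcal V=j}\ \max_{\xi\in\mathcal V\setminus0}
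 \frac{\int_{-1}^1Z^2(\partial_\sigma\xi)^2d\sigma}{\int_{-1}^1\xi^2d\sigma},
 \qquad Z(\sigma)=\frac{2nc}{N\omega_0}.
 \label{eq:minmax}
\end{equation}
Here $j=1$ is the dipole mode, with $\Omega_1=\omega_0$, and $j=2$ is the
breathing mode.

Near the edge of the cloud, both $n$ and $c$ vanish like the square root of the
distance to the edge. So $Z$ is comparable to $(1-|\sigma|)^{2/3}$, and the form
domain is the same for all finite $\gamma_0$. Moreover,
$|\xi(\sigma)-\xi(0)|^2$ is bounded by the numerator in Eq.~\eqref{eq:minmax}
times $|\int_0^\sigma Z^{-2}|$. The latter factor is $O((1-|\sigma|)^{-1/3})$,
which is integrable. Thus the form domain embeds compactly in $L^2$, and the
spectrum is discrete.

\begin{theorem}\label{thm:modes}
For every $j\ge2$, the ratio $\Omega_j/\omega_0$ is a strictly increasing
function of $\gamma_0$.
\end{theorem}

\begin{proof}
Rescaling $x$ shows that $Z$ depends only on $\gamma_0$, so we set $\omega_0=1$.
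Compare two clouds, and mark with a tilde the one of higher central density. It
has $\tilde\gamma_0<\gamma_0$, and $\tilde N>N$ by Eq.~\eqref{eq:TF}. We claim
that $\tilde Z(\sigma)<Z(\sigma)$ for $0<|\sigma|<1$.

\emph{Step 1: $\tilde n>n$ at equal $\sigma$.} Hydrostatic balance,
$\partial_xP=-m_0xn$, becomes
\begin{equation}
 \partial_\sigma^2P=-\frac{m_0N^2}{4n},\qquad P(\pm1)=0 .
\end{equation}
Suppose that $P\ge\tilde P$ somewhere in $(-1,1)$. Then $P-\tilde P$ has a
nonnegative interior maximum. At that point $n\ge\tilde n$, and so
$\partial_\sigma^2(P-\tilde P)=\frac{m_0}4(\tilde N^2/\tilde n-N^2/n)>0$. This is
impossible at a maximum.

\emph{Step 2: two formulas for $Z$.} Fix a point $x>0$ in a cloud. Let $\rho$ and
$c$ be the density and sound velocity there, and put $s=x/c$. By the equilibrium
condition, the density equals $\rho e^{-\tau}$ at the point $cy$ with
\begin{equation}
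 y^2=s^2+2\int_0^\tau v_\rho(\tau')\,d\tau' .
\end{equation}
There are $N(1-\sigma)/2$ particles beyond $x$, and $N\sigma/2$ between $0$ and
$x$. Dividing these numbers by $\rho c$, and integrating by parts in the first
case, we find
\begin{align}
 \frac{1-\sigma}{Z}&=M_{\rm out}(\rho,s):=\int_0^\infty e^{-\tau}
 \Big[\Big(s^2+2\int_0^\tau v_\rho\Big)^{1/2}-s\Big]d\tau,\\
 \frac{\sigma}{Z}&=M_{\rm in}(\rho,s):=\int_0^se^{\ell(y)}dy,\qquad
 \text{where}\quad 2\int_0^{\ell(y)}v_\rho(-\tau)\,d\tau=s^2-y^2 .
\end{align}
The monotonicity of $v_\rho$ stated after Eq.~\eqref{eq:v} implies that both
$M_{\rm out}$ and $M_{\rm in}$ increase strictly with $\rho$. This is where
Theorem~\ref{thm:flow} enters. In addition, $M_{\rm out}$ decreases with $s$ and
$M_{\rm in}$ increases with $s$.

\emph{Step 3: comparison.} At equal $\sigma\in(0,1)$, Step~1 gives
$\tilde\rho>\rho$. If $\tilde s\le s$, then
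$M_{\rm out}(\tilde\rho,\tilde s)>M_{\rm out}(\rho,s)$. If $\tilde s>s$, then
$M_{\rm in}(\tilde\rho,\tilde s)>M_{\rm in}(\rho,s)$. In either case
$\tilde Z<Z$. Since $Z$ is even, the claim follows.

Finally, let $\mathcal V$ be the span of the first $j$ modes of the cloud
without a tilde. The quotient in Eq.~\eqref{eq:minmax}, formed with $\tilde Z$,
attains its maximum on $\mathcal V$. For $j\ge2$ the maximizer is nonconstant,
so replacing $\tilde Z$ by $Z$ increases the quotient strictly. Hence
$\tilde\Omega_j<\Omega_j$.
\end{proof}

The GP and TG fluids have $\Omega_j^2/\omega_0^2=j(j+1)/2$ and $j^2$,
respectively~\cite{MS}. Theorem~\ref{thm:modes} excludes any dip or overshoot
between these known limits. For $j=2$ it proves the monotonicity seen
numerically in Refs.~\cite{MS,Fuchs}, and it extends that property to all higher
modes.

\section{Experimental Signatures in the Crossover Regime}

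The results give three tests that require no solution of Eq.~\eqref{eq:LL}.
\begin{itemize}
\item At fixed $g$, sound velocities at three densities must satisfy
$c(\rho)^2>c(\lambda\rho)\,c(\rho/\lambda)$ for every $\lambda>1$.
\item The logarithmic slope $d\ln n/d\ln(\mu_0-V)$ of an \emph{in situ} profile
must decrease from the center to the edge, where it tends to $1/2$.
\item Every compressional frequency, in units of $\omega_0$, must increase when
$g$ is raised at fixed $N$ and $\omega_0$. Indeed, $\gamma_0$ is a decreasing
function of the single parameter $N\hbar^3\omega_0/m_0g^2$.
\end{itemize}
These statements concern zero temperature and the Thomas-Fermi limit. The second
restriction is essential. At finite $N$, the breathing frequency returns to
$2\omega_0$ as $g\to0$ and is not monotone~\cite{Gudyma}.

\section{Conclusion}

The indices $q=-1$ and $q=-3$ are joined by a strictly monotone flow, which we
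have written exactly in Eq.~\eqref{eq:master}. Its sign follows from the maximum
principle for three angular harmonics in a circular capacitor. The $q$-Gaussian
form is exact only at the two ends of the flow. At every finite coupling it is
replaced by the optimal bounds~\eqref{eq:sandwich}. The profiles, the polytropic
index and the whole compressional spectrum are strictly ordered along the
crossover.

\end{document}
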